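\documentclass[a4paper, 12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{xcolor}
\usepackage[a4paper, margin=2.5cm]{geometry}

\DeclareMathOperator{\tr}{trace}
\newcommand{\abs}[1]{\vert #1 \vert}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Pp}{\mathcal{P}}

\newtheorem{te}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\theoremstyle{definition}
\newtheorem*{re}{Remark}

\begin{document}

\title[An intertwining identity for conformal Hopf maps]{The index of conformal Hopf maps\\ from an intertwining identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{58E20, 53C43.}
\keywords{Harmonic map, Hopf fibration, Jacobi operator, Morse index.}

\begin{abstract}
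\noindent
We give a short and elementary proof of the theorem of Loubeau and Slobodeanu that the Hopf map followed by a rational map of degree $d\geqslant 1$ has index $4d$ and nullity $8d$.
\end{abstract}

\maketitle

\section{\textcolor{blue}{\textbf{Introduction}}}

A smooth map $\varphi:(M,g)\to(N,h)$, with $M$ compact, is \textit{harmonic} \cite{ES} when it is a critical point of the energy
\[
E(\varphi)=\frac12\int_M\abs{\dif\varphi}^2\,\upsilon_g,
\]
or equivalently when $\tr\nabla\dif\varphi=0$. The second variation of $E$ at such a map is the quadratic form of the \textit{Jacobi operator} \cite{Smith}
\[
\Jj_\varphi v=\Delta v-\tr R^N(v,\dif\varphi)\dif\varphi,\qquad v\in\Gamma(\varphi^{-1}TN),
\]
where $\Delta=\nabla^*\nabla$ is the rough Laplacian of the pull-back connection. This operator is elliptic and self-adjoint, so its spectrum is discrete and its eigenspaces are finite-dimensional and consist of smooth sections. The \textit{index} of $\varphi$ is the number of negative eigenvalues, counted with their real multiplicities, and the \textit{nullity} is the real dimension of the kernel.

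Non-constant harmonic maps on the round sphere $\Ss^n$, $n\geqslant3$, are unstable \cite{Xin} and have index at least $n+1$ \cite{ElSoufi}. The Hopf map $\phi:\Ss^3\to\Ss^2(1/2)\simeq\CC P^1$ attains this bound: Urakawa \cite{Ura} found that its index is $4$ and its nullity is $8$. See \cite{LO} for another proof and \cite{CWZ,GL,Lara} for higher dimensions. Rivi\`ere \cite{Riv} showed that, up to an isometry of $\Ss^3$, a harmonic map $\Ss^3\to\Ss^2$ of index $4$ has the form $\psi\circ\phi$ with $\psi$ holomorphic. Up to isometries, these \textit{conformal Hopf maps} are all the harmonic morphisms from $\Ss^3$ to $\Ss^2$ \cite{BW}. For $\psi$ of degree $d$, Chen, Wang and Zhang \cite{CWZ} bounded the index below by $4d$ and the nullity by $8d-2$, and they computed both when $d=1$. The exact values for every $d$ are due to Loubeau and Slobodeanu \cite{LS}, whose theorem we reprove here.

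\begin{te}\label{main}
For every holomorphic map $\psi:\CC P^1\to\CC P^1$ of degree $d\geqslant1$, the map $\varphi=\psi\circ\phi$ is harmonic, and
\[
\mathrm{index}(\varphi)=4d,\qquad \mathrm{nullity}(\varphi)=8d.
\]
Moreover, $-1$ is the only negative eigenvalue of $\Jj_\varphi$.
\end{te}

\noindent (The case $d=0$ has to be excluded, since a constant map has nullity $2$.)

Our proof rests on one identity. If $\lambda$ is the dilation of $\varphi$ and $D$ is the horizontal Cauchy--Riemann operator, then $\Jj_\varphi=\Delta-4\lambda^2$ and
\begin{equation}\label{key}
D\,(\Delta-4\lambda^2)=(\Delta+4\lambda^2)\,D .
\end{equation}
Since $\Delta+4\lambda^2$ is positive, $D$ annihilates every eigensection of $\Jj_\varphi$ with eigenvalue $\leqslant0$. These eigensections can then be written down in terms of polynomials.

The only earlier proof for all $d$ that we know is that of \cite{LS}. It decomposes the space of $L^2$-sections under the circle action, proves a spectral gap in the critical Fourier mode by the closed range theorem, identifies each mode with the sections of a line bundle on $\CC P^1$ carrying its Chern connection, and applies Riemann--Roch. Here \eqref{key} removes the need for the $L^2$-decomposition and the gap estimate, and it treats the index and the nullity together. A global section of $\varphi^{-1}T\CC P^1$ and Liouville's theorem replace the last two steps.

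The frame and the operator $D$ are taken from \cite{LS}. Parts $(i)$ and $(ii)$ of Proposition~\ref{prop} are operator forms of computations made there mode by mode (Proposition~1 and the proof of Lemma~1); what we add is that they combine into \eqref{key}. Comparing $D^*D$ with $DD^*$ is a classical device, mentioned in \cite{LS} and familiar from Pauli and Dirac operators; see \cite{AC}, and \cite{ErS} for magnetic fields pulled back by the Hopf map. Lemma~\ref{count} is an explicit form of the classical description of the holomorphic sections of $\mathcal O(k)$ as homogeneous polynomials. No result of these papers is used below.

\section{\textcolor{blue}{\textbf{Preliminaries}}}

Let $\Ss^3\subset\CC^2$ be the unit sphere and let $\Sigma=\CC P^1$ carry the round metric of curvature $4$, so that $\phi(z)=[z_1:z_2]$. The vector fields
\[
\xi(z)=(\ii z_1,\ii z_2),\qquad X(z)=(-\bar z_2,\bar z_1),\qquad Y(z)=(-\ii\bar z_2,\ii\bar z_1)
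\]
form an orthonormal frame of $\Ss^3$, with
\begin{equation}\label{brackets}
[\xi,X]=-2Y,\qquad[\xi,Y]=2X,\qquad[X,Y]=-2\xi .
\end{equation}
They are Killing fields of unit length, hence divergence free and geodesic.

Since $\psi$ is rational, we can write
\[
\varphi(z)=[P(z):Q(z)],
\]
where $P,Q$ are homogeneous polynomials of degree $d$ with no common zero in $\CC^2\setminus\{0\}$. We regard $\varphi^{-1}T\Sigma$ as a complex line bundle, with $\ii$ acting as the complex structure of $\Sigma$. The pull-back connection $\nabla$ is then complex linear. All sections below are smooth.

The map $[P:Q]$ is holomorphic on $\CC^2\setminus\{0\}$ and constant on punctured complex lines through the origin, and $Y(z)=\ii X(z)$ in $\CC^2$. Therefore
\begin{equation}\label{hol}
\dif\varphi(\xi)=0,\qquad \dif\varphi(Y)=\ii\,\dif\varphi(X).
\end{equation}
Put $\lambda=\abs{\dif\varphi(X)}$. This function is not identically zero, because $d\geqslant1$. The map $\varphi$ is harmonic, since by \eqref{brackets} and \eqref{hol}
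\begin{align*}
\tr\nabla\dif\varphi&=\nabla_X\dif\varphi(X)+\nabla_Y\dif\varphi(Y)\\
&=-\ii\bigl(\nabla_X\dif\varphi(Y)-\nabla_Y\dif\varphi(X)\bigr)=-\ii\,\dif\varphi([X,Y])=0 .
\end{align*}

From $R^\Sigma(a,b)c=4(\langle b,c\rangle a-\langle a,c\rangle b)$ and \eqref{hol} we get
\[
\tr R^\Sigma(v,\dif\varphi)\dif\varphi=4\lambda^2v,\qquad
R^\Sigma\bigl(\dif\varphi(X),\dif\varphi(Y)\bigr)v=-4\ii\lambda^2v .
\]
The first formula gives
\[
\Jj_\varphi=\Delta-4\lambda^2,\qquad \Delta=-\nabla_\xi^2-\nabla_X^2-\nabla_Y^2 .
\]
The second, together with \eqref{brackets} and $\dif\varphi(\xi)=0$, gives
\begin{equation}\label{comm}
[\nabla_\xi,\nabla_X]=-2\nabla_Y,\qquad
[\nabla_\xi,\nabla_Y]=2\nabla_X,\qquad
[\nabla_X,\nabla_Y]=-2\nabla_\xi-4\ii\lambda^2 .
\end{equation}
Finally, set
\[
T=\ii\nabla_\xi,\qquad D=\nabla_X+\ii\nabla_Y,\qquad D^*=-\nabla_X+\ii\nabla_Y .
\]
The operator $T$ is symmetric for the $L^2$-product, because $\xi$ is divergence free.

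\begin{pr}\label{prop}
The following identities hold on $\Gamma(\varphi^{-1}T\Sigma)$.

\noindent $(i)$ $DT=(T+2)D$.

\noindent $(ii)$ $\Delta-4\lambda^2=D^*D+T(T-2)$ \ and \ $\Delta+4\lambda^2=DD^*+T(T+2)$.

\noindent $(iii)$ $D\Jj_\varphi=(\Delta+4\lambda^2)D$.
\end{pr}

\begin{proof}
$(i)$ By \eqref{comm}, $[T,D]=\ii(-2\nabla_Y+2\ii\nabla_X)=-2D$.

\smallskip
\noindent $(ii)$ We have $-\nabla_X^2-\nabla_Y^2=\Delta-T^2$ and $\ii[\nabla_X,\nabla_Y]=4\lambda^2-2T$. Hence
\begin{align*}
D^*D&=-\nabla_X^2-\nabla_Y^2-\ii[\nabla_X,\nabla_Y]=\Delta-4\lambda^2-T(T-2),\\
DD^*&=-\nabla_X^2-\nabla_Y^2+\ii[\nabla_X,\nabla_Y]=\Delta+4\lambda^2-T(T+2).
\end{align*}

\noindent $(iii)$ By $(i)$, $DT(T-2)=(T+2)TD$. So, by $(ii)$,
\[
D\Jj_\varphi=DD^*D+T(T+2)D=(\Delta+4\lambda^2)D. \qedhere
\]
\end{proof}

\section{\textcolor{blue}{\textbf{Proof of the main theorem}}}

\begin{lm}[Vanishing]\label{vanish}
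If $\Jj_\varphi v=\mu v$ with $\mu\leqslant0$, then $Dv=0$.
\end{lm}

\begin{proof}
By Proposition \ref{prop}$(iii)$, the section $w=Dv$ satisfies $(\Delta+4\lambda^2)w=\mu w$. Thus
\[
\int_{\Ss^3}\bigl(\abs{\nabla w}^2+4\lambda^2\abs{w}^2\bigr)\,\upsilon_g=\mu\int_{\Ss^3}\abs{w}^2\,\upsilon_g\leqslant0 .
\]
So $w$ is parallel and vanishes wherever $\lambda\neq0$. Hence $w=0$.
\end{proof}

For a real number $m$, let
\[
\Kk_m=\{v\in\Gamma(\varphi^{-1}T\Sigma): Dv=0,\ Tv=mv\}.
\]
For an integer $k\geqslant0$, let $\Pp_k$ be the space of homogeneous polynomials of degree $k$ in $z_1,z_2$. It has complex dimension $k+1$.

\begin{lm}[The solutions of $Dv=0$]\label{count}
There is a nowhere vanishing section $s$ of $\varphi^{-1}T\Sigma$ such that $\Kk_m=\Pp_{2d-m}\,s$ if $2d-m$ is a non-negative integer, and $\Kk_m=0$ otherwise.
\end{lm}

\begin{proof}
Let $\zeta=w_2/w_1$ and $\eta=1/\zeta$ be the affine coordinates of $[w_1:w_2]\in\Sigma$, and let $\partial_\zeta,\partial_\eta$ be their coordinate fields in $T\Sigma\simeq T^{1,0}\Sigma$. Since $\partial_\zeta=-\zeta^{-2}\partial_\eta$ and $\zeta\circ\varphi=Q/P$, the formulas
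\[
s=P^{-2}\,(\partial_\zeta\circ\varphi)\ \text{ where }P\neq0,\qquad
s=-Q^{-2}\,(\partial_\eta\circ\varphi)\ \text{ where }Q\neq0
\]
agree on the overlap. They define a smooth nowhere vanishing section on $\Ss^3$.

The field $\partial_\zeta$ is holomorphic and $\Sigma$ is K\"ahler, so $\nabla^\Sigma_{\ii a}\partial_\zeta=\ii\nabla^\Sigma_a\partial_\zeta$ for every tangent vector $a$. By \eqref{hol}, both $D$ and $T$ therefore annihilate $\partial_\zeta\circ\varphi$. Also $YP=\ii XP$ and $\xi P=\ii d\,P$, because $P\in\Pp_d$. Hence $Ds=0$ and $Ts=2d\,s$ on the dense set $\{P\neq0\}$, and so everywhere.

Every section is of the form $fs$ for a unique smooth function $f:\Ss^3\to\CC$, and
\[
D(fs)=(Xf+\ii Yf)\,s,\qquad T(fs)=(\ii\,\xi f+2d\,f)\,s .
\]
With $k=2d-m$, it follows that $fs\in\Kk_m$ if and only if
\begin{equation}\label{CR}
Yf=\ii Xf,\qquad \xi f=\ii kf .
\end{equation}
When $k$ is a non-negative integer, every $f\in\Pp_k$ satisfies \eqref{CR}.

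Conversely, let $f\not\equiv0$ satisfy \eqref{CR}. The second equation says that $f(e^{\ii t}z)=e^{\ii kt}f(z)$. So $k$ is an integer, and $f$ extends smoothly to $\CC^2\setminus\{0\}$ with $f(cz)=c^kf(z)$ for all $c\in\CC^*$. At $z\in\Ss^3$, the differential of $f$ is complex linear on $\CC z$ by homogeneity, and on $\CC X(z)$ by the first equation. These two lines span $\CC^2$, so the Cauchy--Riemann equations hold at the points of $\Ss^3$, and by homogeneity on all of $\CC^2\setminus\{0\}$. The function $u\mapsto f(1,u)$ is thus entire, not identically zero, and $O(\abs{u}^k)$ at infinity. By Liouville's theorem, $k\geqslant0$ and this function is a polynomial of degree at most $k$. Hence $f(z)=z_1^kf(1,z_2/z_1)$ belongs to $\Pp_k$.
\end{proof}

We can now prove Theorem \ref{main}. Let $\mu\leqslant0$. By Lemma \ref{vanish} and Proposition \ref{prop}$(ii)$,
\[
\ker(\Jj_\varphi-\mu)=\{v: Dv=0,\ T(T-2)v=\mu v\}.
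\]
This finite-dimensional space is preserved by $T$, by Proposition \ref{prop}$(i)$. Diagonalizing the symmetric operator $T$ on it, we obtain
\[
\ker(\Jj_\varphi-\mu)=\bigoplus_{m(m-2)=\mu}\Kk_m .
\]
By Lemma \ref{count} only integers $m$ contribute, and $m(m-2)\leqslant0$ leaves $m=0,1,2$. So $-1$ is the only negative eigenvalue, and
\[
\ker(\Jj_\varphi+1)=\Pp_{2d-1}\,s,\qquad
\ker\Jj_\varphi=\Pp_{2d}\,s\oplus\Pp_{2d-2}\,s .
\]
Taking real dimensions gives
\[
\mathrm{index}(\varphi)=2\cdot2d=4d,\qquad
\mathrm{nullity}(\varphi)=2(2d+1)+2(2d-1)=8d . 
\]
The theorem is proved. \qed

\begin{re}
The theorem holds for any conformal metric on $\CC P^1$ with Gauss curvature $K\geqslant0$. The proof is the same, with $4\lambda^2$ replaced throughout by $(K\circ\varphi)\lambda^2$. Lemma \ref{vanish} only needs this function to be non-negative and not identically zero, which is the case because, by Gauss--Bonnet, the open set $\{K>0\}$ is non-empty and so contains a regular value of the surjective map $\varphi$.
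\end{re}

\section*{Disclaimer on the use of AI tools}
\noindent This note, including its proofs, was written by an AI system.

\begin{thebibliography}{99}

\bibitem{AC} Y. Aharonov and A. Casher, \textit{Ground state of a spin-$1/2$ charged particle in a two-dimensional magnetic field}, Phys. Rev. A \textbf{19} (1979), 2461--2462.

\bibitem{BW} P. Baird and J. C. Wood, \textit{Bernstein theorems for harmonic morphisms from $\mathbb{R}^3$ and $S^3$}, Math. Ann. \textbf{280} (1988), 579--603.

\bibitem{CWZ} Q. Chen, G. Wang and M. Zhang, \textit{Harmonic maps from $\Ss^{2n+1}$ into $\mathbb{CP}^n$ with least Morse index}, arXiv:2609.37945.

\bibitem{ES} J. Eells and J. H. Sampson, \textit{Harmonic mappings of Riemannian manifolds}, Amer. J. Math. \textbf{86} (1964), 109--160.

\bibitem{ElSoufi} A. El Soufi, \textit{Indice de Morse des applications harmoniques de la sph\`ere}, Compositio Math. \textbf{95} (1995), 343--362.

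\bibitem{ErS} L. Erd\H{o}s and J. P. Solovej, \textit{The kernel of Dirac operators on $\Ss^3$ and $\mathbb{R}^3$}, Rev. Math. Phys. \textbf{13} (2001), 1247--1280.

\bibitem{GL} D. Gutwein and T. Langlais, \textit{Deformations of harmonic maps with conical singularities}, arXiv:2609.20588.

\bibitem{Lara} L. Lara, \textit{Harmonic maps from $\Ss^{2n+1}$ to $\CC P^n$ with low Morse index}, arXiv:2610.07815.

\bibitem{LO} E. Loubeau and C. Oniciuc, \textit{On the biharmonic and harmonic indices of the Hopf map}, Trans. Amer. Math. Soc. \textbf{359} (2007), 5239--5256.

\bibitem{LS} E. Loubeau and R. Slobodeanu, \textit{The index of conformal Hopf maps}, arXiv:2610.17087.

\bibitem{Riv} T. Rivi\`ere, \textit{Harmonic maps from $S^3$ to $S^2$ with low Morse index}, J. Differential Geom. \textbf{125} (2023), 173--185.

\bibitem{Smith} R. T. Smith, \textit{The second variation formula for harmonic mappings}, Proc. Amer. Math. Soc. \textbf{47} (1975), 229--236.

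\bibitem{Ura} H. Urakawa, \textit{Stability of harmonic maps and eigenvalues of the Laplacian}, Trans. Amer. Math. Soc. \textbf{301} (1987), 557--589.

\bibitem{Xin} Y. L. Xin, \textit{Some results on stable harmonic maps}, Duke Math. J. \textbf{47} (1980), 609--613.

\end{thebibliography}

\end{document}
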